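\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\spec{\operatorname{spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf The unit disk from the triangle inequality:\\
a short proof for the spectrum of the random hopping matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\footnotesize {\sc Abstract.}
We give a short, self-contained proof of the theorem of Chandler-Wilde,
Chonchaiya and Lindner that the spectrum of the Feinberg--Zee random hopping
matrix contains the closed unit disk. For their self-similar sign sequence, we
express a solution of the eigenvalue equation at $\lambda$ through the solution
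at $\lambda^2$. By the triangle inequality, this step multiplies the sum of the
moduli of two neighbouring components by at most $1+|\lambda|$. Hence that sum
never exceeds $1/(1-|\lambda|)$, and every $\lambda$ with $|\lambda|<1$ is an
$\ell^\infty$ eigenvalue.
\end{quote}

\section{Introduction and Notation}

Each sequence of signs $b\in\{\pm1\}^\Z$ determines a bi-infinite tridiagonal
matrix $A^b$, which acts by
\[
(A^bx)_n\ =\ b_n\,x_{n-1}+x_{n+1},\qquad n\in\Z .
\]
It is a bounded operator on $\ell^p(\Z)$ for every $p\in[1,\infty]$, and
$\spec^pA^b$ denotes its spectrum there. This set is known not to depend on $p$,
but we will not need that fact. We write $\D$ for the open unit disk and
$\overline\D$ for its closure.

With random $b$, the operator $A^b$ is the hopping model of Feinberg and Zee
\cite{FZ}. Following Davies \cite{Davies}, $b$ is called {\sl pseudo-ergodic} if
it contains every finite string of signs. Independent, identically distributed
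signs that take both values with positive probability have this property almost
surely. For such $b$, points of the spectrum can be found by solving the
eigenvalue equation for any convenient sign sequence. The principle is standard
(see \cite{Davies} and \cite[(2)]{CCL}), and the form in which we use it is
proved at the end of Section~\ref{sec:main}.

\begin{lemma}\label{lem:transfer}
Let $a,b\in\{\pm1\}^\Z$, and suppose that every finite string of consecutive
entries of $a$ occurs in $b$. If $A^ay=\lambda y$ for some non-zero
$y\in\ell^\infty(\Z)$, then $\lambda\in\spec^pA^b$ for all $p\in[1,\infty]$.
\end{lemma}

The earlier work closest to this note is as follows.

\begin{itemize}
\item[\bf a)] Chandler-Wilde, Chonchaiya and Lindner \cite[Theorem 2.3]{CCL}
constructed a sequence $c$ for which all points of $\D$ are $\ell^\infty$
eigenvalues of $A^c$. They concluded that $\overline\D$ lies in the spectrum of
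$A^c$ and of every pseudo-ergodic $A^b$. Their proof is an induction over
$2\times2$ blocks in the table of coefficients of the eigenvector, showing that
all coefficients are $0$ or $\pm1$. A further argument handles negative indices.

\item[\bf b)] Chandler-Wilde and Davies \cite[Theorem 7]{CD} gave a second proof
for pseudo-ergodic $b$, the simplest earlier one that we know. For every $a$
they find an $a'$ such that $(A^{a'})^2$ acts as $A^a$ on the even sites. They
compare the spectra of the even and odd parts of this square, and deduce that
the pseudo-ergodic spectrum is closed under taking square roots. They then use
that the iterated square roots of $[-2,2]$ are dense in $\overline\D$. For the
assertion about $A^c$ they rely on the coefficient result in a); see
\cite[Proposition 11 and Theorem 12]{CD}.

\item[\bf c)] The squaring idea of b) was extended to other polynomials in
\cite{Hagger,CH}. Blattner \cite[Section 5]{Blattner} gives a version of it for
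the characteristic polynomials of finite matrices.
\end{itemize}

Our aim is to obtain everything stated in a) about eigenvalues and spectra from
one identity and one inequality. The identity, \eqref{eq:double} below, is the
squaring idea of \cite[Lemma 5]{CD} applied to a single solution. Its
coefficientwise form is \cite[Proposition 2.1(iv)]{CCL}, and its first half
corresponds to the formula in \cite{Blattner}. We verify it directly in two
lines. The step that we have not found in earlier work is the inequality
\eqref{eq:step}. It makes both the coefficient analysis of a) and the spectral
comparison and density argument of b) unnecessary.

\section{A doubling rule that puts the unit disk in the spectrum}\label{sec:main}

From now on $c\in\{\pm1\}^\Z$ is the sequence of \cite{CCL}, given by $c_1=1$ and
\[
c_{2n}=c_{2n-1}\,c_n,\qquad c_{2n+1}=-c_{2n},\qquad c_{1-n}=c_n
\qquad(n\ge1).
\]
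For $\lambda\in\C$, let $u(\lambda)=(u_n(\lambda))_{n\in\Z}$ be the solution of
\begin{equation}\label{eq:rec}
u_{n+1}+c_n\,u_{n-1}\ =\ \lambda u_n\quad(n\in\Z),\qquad u_0=0,\quad u_1=1.
\end{equation}
It exists and is unique because no $c_n$ vanishes. Since $c_0=1$, we have
$u_{-1}=-1$. Equation \eqref{eq:rec} says that $A^cu=\lambda u$, so the task is
to show that $u(\lambda)$ is bounded when $|\lambda|<1$.

\begin{proposition}\label{prop}
Let $n\in\Z$.
\begin{itemize}
\item[(i)] For every $\lambda\in\C$,
\begin{equation}\label{eq:double}
u_{2n}(\lambda)=\lambda\,u_n(\lambda^2),\qquad
u_{2n+1}(\lambda)=u_{n+1}(\lambda^2)+c_{2n+1}\,u_n(\lambda^2).
\end{equation}
\item[(ii)] For every $\lambda\in\D$,
\[
|u_n(\lambda)|+|u_{n+1}(\lambda)|\ \le\ \frac1{1-|\lambda|}.
\]
\end{itemize}
\end{proposition}

The main theorem of \cite{CCL} follows at once.

\begin{theorem}\label{thm}
Every $\lambda\in\D$ is an eigenvalue of $A^c$ on $\ell^\infty(\Z)$. For all
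$p\in[1,\infty]$ and all pseudo-ergodic $b\in\{\pm1\}^\Z$,
\[
\overline\D\subset\spec^pA^c\qquad\text{and}\qquad\overline\D\subset\spec^pA^b .
\]
In particular, $\spec^pA^b$ has dimension $2$ and positive Lebesgue measure.
\end{theorem}

\begin{proof}
For $\lambda\in\D$, the non-zero solution $u(\lambda)$ of $A^cu=\lambda u$ is
bounded by Proposition~\ref{prop}(ii). Every finite string of $c$ occurs both in
$c$ and in $b$, so Lemma~\ref{lem:transfer} puts $\D$ in both spectra. Spectra
are closed, so they contain $\overline\D$. The last assertion holds for every
compact subset of the plane that contains a disk.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
(i) We use the relations
\begin{equation}\label{eq:signs}
c_{2n}\,c_{2n-1}=c_n\quad(n\in\Z),\qquad c_{2n}+c_{2n+1}=0\quad(n\ne0).
\end{equation}
They hold by definition for $n\ge1$. The symmetry $c_k=c_{1-k}$ gives the
remaining cases, since it turns the first relation at $n$ into the first at
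$1-n$, and the second at $n$ into the second at $-n$.

Put $v=u(\lambda^2)$, and define $w$ by $w_{2n}=\lambda v_n$ and
$w_{2n+1}=v_{n+1}+c_{2n+1}v_n$. Then $w_0=0$, $w_1=1$, and for all $n\in\Z$,
\begin{align*}
w_{2n+2}+c_{2n+1}w_{2n}&=\lambda\,(v_{n+1}+c_{2n+1}v_n)=\lambda w_{2n+1},\\
w_{2n+1}+c_{2n}w_{2n-1}&=v_{n+1}+(c_{2n}+c_{2n+1})\,v_n+c_{2n}c_{2n-1}v_{n-1}\\
&=v_{n+1}+c_nv_{n-1}=\lambda^2v_n=\lambda w_{2n}.
\end{align*}
Here we used \eqref{eq:signs} and, for $n=0$, that $v_0=0$. So $w$ solves
\eqref{eq:rec}, and therefore $w=u(\lambda)$.

(ii) Put $s_n(\lambda)=|u_n(\lambda)|+|u_{n+1}(\lambda)|$. By \eqref{eq:double},
$|u_{2n+1}(\lambda)|$ is at most $s_n(\lambda^2)$, while its two neighbours
$|u_{2n}(\lambda)|$ and $|u_{2n+2}(\lambda)|$ are each at most
$|\lambda|\,s_n(\lambda^2)$. Hence, for every $m\in\Z$,
\begin{equation}\label{eq:step}
s_m(\lambda)\ \le\ (1+|\lambda|)\,s_{\lfloor m/2\rfloor}(\lambda^2).
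\end{equation}
For $\lambda\in\D$, multiplying by $1-|\lambda|$ shows that the quantity
$(1-|\lambda|)\,s_m(\lambda)$ does not decrease when $(m,\lambda)$ is replaced by
$(\lfloor m/2\rfloor,\lambda^2)$. Finitely many such replacements bring $m$ to
$0$ or $-1$. There the quantity is at most $1$, because $s_0=s_{-1}=1$
identically.
\end{proof}

It remains to supply the routine proof of the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Suppose that $\lambda\notin\spec^pA^b$. Then there is a $\delta>0$ with
\begin{equation}\label{eq:below}
\|(A^b-\lambda I)x\|_p\ \ge\ \delta\|x\|_p\qquad\text{for all }x\in\ell^1(\Z).
\end{equation}
Shifts are isometries, so \eqref{eq:below} also holds for every translate $b'$
of $b$. Given $N$, we can choose $b'$ to agree with $a$ on $[-N,N]$, and then
$\|(A^{b'}-A^a)x\|_p\le2\sum_{|n|>N}|x_{n-1}|$. Letting $N\to\infty$, we see that
\eqref{eq:below} holds with $a$ in place of $b$.

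Now take $x_n=t^{|n|}y_n$ with $0<t<1$, so that $0\ne x\in\ell^1(\Z)$. From
$A^ay=\lambda y$ we get
\[
\big((A^a-\lambda I)x\big)_n
=\big(1-t^{|n|-|n-1|}\big)\,a_nx_{n-1}+\big(1-t^{|n|-|n+1|}\big)\,x_{n+1}.
\]
Both exponents are $\pm1$, so $\|(A^a-\lambda I)x\|_p\le2(t^{-1}-1)\|x\|_p$.
Thus $\delta\le2(t^{-1}-1)$, which is false for $t$ close to $1$.
\end{proof}

\begin{remark}
The Sierpinski triangle of \cite{CCL} played no part in the proof, but it can be
read off from \eqref{eq:double}. By \eqref{eq:rec}, $u_n$ is an even polynomial
for odd $n$ and an odd polynomial for even $n$. So $u_{n+1}(\lambda^2)$ and
$u_n(\lambda^2)$ have no monomial in common. Induction on $|n|$, starting from
$u_0=0$ and $u_{\pm1}=\pm1$, now shows that all coefficients of $u_n$ lie in
$\{-1,0,1\}$. The same induction shows that the pairs $(n,j)\in\N^2$ for which
$\lambda^{j-1}$ occurs in $u_n$ are exactly those generated from $(1,1)$ by the
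rule
\[
(n,j)\ \longmapsto\ (2n,2j),\quad(2n-1,2j-1),\quad(2n+1,2j-1).
\]
This is the pattern described in \cite[Proposition 2.1(vi)]{CCL}.
\end{remark}

\begin{remark}
The rule \eqref{eq:double} is a signed polynomial relative of Stern's recursion
$a(2n)=a(n)$, $a(2n+1)=a(n)+a(n+1)$; compare the Stern polynomials of Dilcher and
Stolarsky \cite{DS}. Polynomials of the same kind as $u_n$, with coefficients $0$
and $\pm1$, had appeared before \cite{CCL} as denominators in the continued
fractions of lacunary power series; see \cite{ALMPS} and the account in
\cite{AM}. None of these results is used above.
\end{remark}

\end{document}
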